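# Short proofs of the double ladder theorem and the clasp formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the main results of Elias's *Light ladders and clasp conjectures*. Double ladders are a cellular basis of $\mathfrak{sl}_n$-webs over every ground ring. Webs describe all intertwiners between tensor products of fundamental representations over every $\mathbb Z[q^{\pm1}]$-algebra. The local intersection forms satisfy Elias's product formula for all $n$. The proofs use no skew Howe duality, Schur algebras, tilting theory or extremal projectors.

## 1. Introduction

Cautis, Kamnitzer and Morrison [CKM] used webs to present the category of tensor products of fundamental $U_q(\mathfrak{sl}_n)$-modules over $\mathbb C(q)$. Elias [E] proved three results about this presentation, stated precisely in §2.4.

- **(A)** Double ladders form a cellular basis of the web category over any ground ring.
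- **(B)** The functor from webs to representations is fully faithful over any $\mathbb Z[q^{\pm1}]$-algebra.
- **(C)** The coefficients of the triple clasp expansion are given by a product over roots. He proved this for $n\le4$ and conjectured it for all $n$.

**Previous proofs.** Elias's proof that double ladders span occupies most of [E, §§2.2–2.7]. It uses a braid-type relation for rungs, in–out decompositions, a case-by-case straightening and nested inductions. His proof of (B) also quotes Weyl filtrations and Ext vanishing.

The simplest alternative I know is due to Brundan, Entova-Aizenbud, Etingof and Ostrik [BEEO] for $q=1$, and to Brundan [B] in general. It identifies upward $\mathfrak{gl}_n$-webs with a quotient of the $q$-Schur category and constructs a codeterminant basis. It then obtains the equivalence over fields from Donkin's work on Ringel duality. Bodish and Tubbenhauer [BT] sketch another route, through higher Serre relations and Donkin's results.

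Martin and Spencer [MS] proved (C) for all $n$. They use quantum skew Howe duality to identify clasped light ladders with a known orthogonal basis of $U_q(\mathfrak{gl}_m)$-modules, built from extremal projectors. They then match its normalising factors with Elias's formula.

**What is new.** The theorems are known. The contribution is their proof, which rests on three arguments that I believe are new in this setting.

1. *A bound by turning webs upside down* (Lemma 3). Removing the largest label and flipping the web exchanges the roles of two partitions. Iterating gives the interlacing inequalities, and hence a sharp bound on the number of generators of each morphism space. No web is ever straightened into a light ladder.
2. *Intertwiners are determined by their coefficients on dominant paths* (Proposition 7). This follows over any ring from one telescoping $\mathfrak{sl}_2$ identity, and it replaces tilting theory.
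3. *The clasp formula follows by induction on $n$* (Proposition 8). The inductive step compares one partial trace in ranks $n$ and $n-1$.

**What is used.** From [CKM] we take the definition of webs, the existence of the functor to representations, and the elementary fact that every web can be drawn upward. These are also Elias's starting points. We use neither the main theorem of [CKM] nor any result of [E]. For (C) we also use textbook facts about $U_q(\mathfrak{gl}_n)$ at generic $q$, listed in §6.

Some ideas are borrowed and reproved. Identity (4), the reordering of rungs in Lemma 2, and the triangularity in Lemma 5 appear in [E]. For related triangularity results see [F]. A form of the trace identity (6) is in [E, §3.3], where it is set aside as giving no shortcut. Restricting Clebsch–Gordan coefficients to $\mathfrak{gl}_{n-1}$ is the classical idea behind the Gelfand–Tsetlin calculus.

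## 2. Definitions and statements

Fix $n\ge2$. Rings are commutative. The quantum integers $[m]$ and binomial coefficients ${m\brack t}$ are polynomials in $\delta=q+q^{-1}$. The symbol $q^*$ denotes an unspecified integer power of $q$.

### 2.1. Webs

For a $\mathbb Z[\delta]$-algebra $\Bbbk$, let $\mathrm{Web}_\Bbbk$ be the $\Bbbk$-linear category of $\mathfrak{sl}_n$-webs modulo the relations of [CKM, §2.2]. It is called $\mathbf{Fund}_\Bbbk$ in [E]. Diagrams are read from bottom to top.

Every object is isomorphic to an upward-oriented one, which we write as a *word* $w=(w_1,\dots,w_d)$. We allow labels $0\le w_i\le n$, where $0$ and $n$ denote the unit object. Zeros may be inserted or deleted freely. Tags are read as the ends of edges labelled $n$. A diagram with a label outside $[0,n]$ is zero. Put $|w|=\sum w_i$.

An *upward web* is built by composition and tensor product from merges $m_{a,b}:(a,b)\to(a+b)$ and splits $s_{a,b}:(a+b)\to(a,b)$. These are identities if $a$ or $b$ is $0$. Let $\mathcal W(w,z)\subseteq\operatorname{Hom}(w,z)$ be the span of the upward webs from $w$ to $z$. In the monoidal category $\mathcal W$ we keep track of the labels $n$, so $\mathcal W(w,z)=0$ unless $|w|=|z|$.

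The *rungs*
$$\mathsf R^{(r)}:(a,b)\to(a-r,b+r),\qquad \mathsf L^{(r)}:(a,b)\to(a+r,b-r)$$
split $r$ off one upright and merge it into the other. A *ladder* is a composite of rungs on adjacent uprights. We use the following properties.

**(W1)** Merges are associative and splits are coassociative.

**(W2)** On $(a,b)$ the following relation holds, as does its mirror image:
$$\mathsf L^{(r)}\mathsf R^{(s)}=\sum_t{a-b+r-s\brack t}\mathsf R^{(s-t)}\mathsf L^{(r-t)}.$$

**(W3)** The *flip* $X\mapsto\overline X$ is a linear involution that reverses composition, preserves tensor products and exchanges merges with splits.

**(W4)** Any finite set of morphisms $w\to z$ lies in $\mathcal W(wn^k,zn^l)$ for some $k,l$. Here $wn^k$ is $w$ followed by $k$ labels $n$.

The first two are defining relations, and the third is a symmetry of the presentation. The last is [CKM, Theorem 5.3.1], whose proof works over any ring. One uses tags to turn all edges upward, so that caps and cups become, up to sign, merges into and splits out of $n$-edges. One then leads these $n$-edges to the right margin through the rungs $(n,a)\leftrightarrow(a,n)$, which equal $\pm1_a$.

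### 2.2. Representations

Identify subsets of $[1,n]=\{1,\dots,n\}$ with their indicator vectors in $\mathbb Z^n$. Put $\omega_a=[1,a]$ and $\operatorname{wt}(w)=\sum\omega_{w_i}$. Unless stated otherwise, weights are taken modulo $\omega_n$. The simple roots are $\alpha_i$, and $\le$ is the dominance order.

Let $\Bbbk$ be a $\mathbb Z[q^{\pm1}]$-algebra. Let $U_\Bbbk$ be the base change to $\Bbbk$ of Lusztig's form of $U_q(\mathfrak{sl}_n)$, generated by the $E_i^{(r)},F_i^{(r)},K_i^{\pm1}$, with
$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i.$$
The module $V_a$ has a basis of vectors $v_S$ of weight $S$, for $|S|=a$. We have $E_iv_S=v_{S+\alpha_i}$ and $F_iv_S=v_{S-\alpha_i}$, read as zero if the index is not a subset. We identify $V_0$ and $V_n$ with $\Bbbk$, and put $V_w=V_{w_1}\otimes\dots\otimes V_{w_d}$.

Intertwiners preserve weights over any $\Bbbk$. Indeed, Lusztig's elements ${K_i;c\brack t}$ act on weight $\lambda$ by ${\lambda_i-\lambda_{i+1}+c\brack t}$. Given two distinct weights, one of these elements acts by $0$ on one and by $1$ on the other.

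The monoidal functor $\Gamma$ of [CKM, §3] sends $w$ to $V_w$ and is given by
$$\Gamma(m_{a,b})(v_S\otimes v_T)=\begin{cases}(-q)^{\#\{(i,j)\in S\times T\,:\,i<j\}}\,v_{S\cup T}&\text{if }S\cap T=\emptyset,\\0&\text{otherwise,}\end{cases}$$
$$\Gamma(s_{a,b})=q^{-ab}\,\Gamma(m_{a,b})^{\mathsf t}.$$
The transpose refers to the bilinear form $\langle\ ,\ \rangle$ for which the tensors of the $v_S$ are orthonormal. We omit $\Gamma$ when applying a web to a vector. For an upward web $X$, and on weight vectors in any $V_w$,
$$\Gamma(\overline X)=q^*\,\Gamma(X)^{\mathsf t},\qquad \langle\xi,F_i^{(r)}\eta\rangle=q^*\langle E_i^{(r)}\xi,\eta\rangle.\tag{1}$$
The second formula holds because the identity $F_i^{\mathsf t}=q^{-1}E_iK_i^{-1}$ is true on $V_a$ and is preserved by $\Delta$.

A *path* for $w$ is a sequence $e=(S_1,\dots,S_d)$ of subsets with $|S_j|=w_j$. Put
$$v_e=v_{S_1}\otimes\dots\otimes v_{S_d},\qquad e_j=S_1+\dots+S_j.$$
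The path *ends* at $e_d$, and it is *dominant* if every $e_j$ is dominant. Write $e'\le e$ if $e'_j\le e_j$ for all $j$.

The *top path* has $S_j=\omega_{w_j}$. Its vector $v_+$ spans the weight space $\operatorname{wt}(w)$ of $V_w$, and all other weights of $V_w$ are lower.

Let $B(w,z)$ be the set of pairs $(e,f)$ of dominant paths, for $w$ and $z$ respectively, that end at the same weight. Appending labels $n$ to $w$ or $z$ does not change its size.

### 2.3. Light ladders

These definitions are Elias's. A *neutral ladder* is a composite of rungs $(a,b)\to(b,a)$. Write a subset $\mu$ of size $a$ as
$$\mu=[1,y_1]\cup[x_1+1,y_2]\cup\dots\cup[x_k+1,y_{k+1}],\qquad 0\le y_1<x_1<y_2<\dots<x_k<y_{k+1}\le n.$$
Put $A_i=[1,x_i]\cap\mu$, $B_i=[1,x_i]\setminus\mu$ and $A_{k+1}=\mu$. Then
$$A_1=[1,y_1],\qquad A_i\sqcup B_i=[1,x_i],\qquad B_i\sqcup A_{i+1}=[1,y_{i+1}].\tag{2}$$
The *elementary light ladder*
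$$Z_\mu:(x_1,\dots,x_k,a)\to(y_1,\dots,y_{k+1})$$
splits each $x_i$ into $(|A_i|,|B_i|)$ and then merges each adjacent pair $(|B_i|,|A_{i+1}|)$. It is called $E_\mu$ in [E].

Let $u$ be a word of weight $\lambda$. Then $\lambda+\mu$ is dominant exactly when every $x_i$ occurs in $u$. In that case a *tier of type $\mu$* is a morphism
$$T=N'\circ(1\otimes Z_\mu)\circ(N\otimes1_a):ua\to u',$$
where $N,N'$ are neutral ladders and labels $0,n$ are dropped. The word $u'$ has weight $\lambda+\mu$.

Fix a word $x_\lambda$ of each dominant weight $\lambda$. Let $e$ be a dominant path for $w$ ending at $\lambda$. A *light ladder* $\ell_e:w\to x_\lambda$ absorbs the strands of $w$ from left to right, using a tier of type $S_j$ for the $j$-th strand. Choose one for each $e$, taking the identity for the top path of $x_\lambda$.

The *double ladders* are the morphisms $\overline{\ell_f}\,\ell_e:w\to z$ for $(e,f)\in B(w,z)$. The common endpoint of $e$ and $f$ is called the *middle weight*.

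### 2.4. The theorems

Let $I_{\le\lambda}$ and $I_{<\lambda}$ be the ideals spanned by the morphisms that factor through words of weight $\le\lambda$ and $<\lambda$, respectively.

**Theorem A.** *For every $\mathbb Z[\delta]$-algebra $\Bbbk$ and all the choices above, the double ladders are a basis of $\operatorname{Hom}_{\mathrm{Web}_\Bbbk}(w,z)$. The basis is cellular: those of middle weight $\le\lambda$ span $I_{\le\lambda}$, and the $\ell_e$ with $e$ ending at $\lambda$ are a basis of $\operatorname{Hom}(w,x_\lambda)/I_{<\lambda}$.*

**Theorem B.** *For every $\mathbb Z[q^{\pm1}]$-algebra $\Bbbk$, the functor $\Gamma$ is an equivalence from $\mathrm{Web}_\Bbbk$ to the full subcategory of $U_\Bbbk$-modules with objects $V_w$.*

Now take $\Bbbk=\mathbb Q(q)$, and identify morphisms of webs with intertwiners by Theorem B. If $u$ has weight $\lambda$, the *clasp* $P_u$ is the projection of $V_u$ onto its unique simple summand $V(\lambda)$ of highest weight $\lambda$. For a tier $T:ua\to u'$ of type $\mu$, put
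$$p_\mu=P_{u'}\,T\,(P_u\otimes1_a),\qquad \iota_\mu=(P_u\otimes1_a)\,\overline T\,P_{u'}.$$
The *local intersection form* is the scalar $\kappa_{\lambda,\mu}$ defined by $p_\mu\iota_\mu=\kappa_{\lambda,\mu}P_{u'}$.

**Theorem C.** *For all $n$ and all choices of tiers,*
$$\kappa_{\lambda,\mu}=\prod_{\substack{i<j\\ i\notin\mu,\ j\in\mu}}\frac{[\lambda_i-\lambda_j+j-i]}{[\lambda_i-\lambda_j+j-i-1]},\qquad P_{ua}=P_u\otimes1_a-\sum_{\mu\ne\omega_a}\frac{\iota_\mu p_\mu}{\kappa_{\lambda,\mu}}.\tag{3}$$
*The sum is over the subsets $\mu\neq\omega_a$ of size $a$ with $\lambda+\mu$ dominant.*

The pairs $(i,j)$ in the product correspond to the roots $\alpha$ in Elias's set $\Phi(\mu)$, and $\lambda_i-\lambda_j+j-i=\langle\lambda+\rho,\alpha\rangle$. So the first formula is his conjecture, and the second is the triple clasp expansion.

## 3. An upper bound for webs

In this section we work in $\mathcal W$, over any $\Bbbk$. Write $g(M)$ for the least number of generators of a $\Bbbk$-module $M$.

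A word is *sorted* if it is weakly increasing. For words with $|u|=|x|$, write $u\succ x$, and call $u$ *larger* than $x$, if the greatest label that has different multiplicities in the two words occurs more often in $u$. This totally orders the finitely many words of a given size, up to rearrangement and zeros. It is compatible with concatenation. Moreover:

> $(*)$ A rung that moves a positive amount from a label $b$ onto a label $b'\ge b$ produces a larger word.

For sorted $y$, let $C(y,w)$ be the quotient of $\mathcal W(y,w)$ by the span of the morphisms that factor through words larger than $y$.

**Lemma 1.** *Let $M$ be a linear functor from $\mathcal W$ to $\Bbbk$-modules, and put $M^\circ(x)=M(x)\big/\sum_{u\succ x}\mathcal W(u,x)M(u)$. Then*
$$g(M(w))\le\sum_{x\text{ sorted},\ |x|=|w|}g(C(x,w))\;g(M^\circ(x)).$$

*Proof.* Let $M_{\succ x}=\sum_{u\succ x}\mathcal W(u,w)M(u)$. Let $M_{\succeq x}$ be the same sum with the rearrangements $u$ of $x$ included. These submodules form a finite filtration of $M(w)$.

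Suppose a rearrangement $u$ of $x$ has adjacent labels $(a,b)$ with $d=a-b>0$. By (W2),
$$1_{(a,b)}=\mathsf L^{(d)}\mathsf R^{(d)}-\sum_{j\ge1}{d\brack j}\mathsf R^{(j)}\mathsf L^{(j)}.\tag{4}$$
The first term passes through $(b,a)$. The others pass through larger words, by $(*)$. Repeating this shows that $1_u$ factors through $x$, modulo morphisms through larger words. Hence composition defines a surjection
$$C(x,w)\otimes M^\circ(x)\to M_{\succeq x}/M_{\succ x}.\qquad\square$$

**Lemma 2.** *Let $y=y^-c$ be sorted, with last label $c>0$. If $a>c$, then $C(y,wa)=0$. Otherwise put $b=c-a$. Then $C(y,wa)$ is spanned by the morphisms*
$$(X\otimes1_a)\circ(1_{y^-}\otimes s_{b,a}),\qquad X\in\mathcal W(y^-b,w).$$

*Proof.* Merges and splits are rungs with one label $0$, and the rungs $(0,r)\leftrightarrow(r,0)$ are identities. So every upward web $y\to wa$ is a ladder from $(0,\dots,0,y)$ to $(0,\dots,0,w,a)$. Its source is still sorted.

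Suppose an $\mathsf R$-rung comes directly after an $\mathsf L$-rung. If they share no upright, they commute. If they share exactly one upright, then both merge into it or both split off it, so they commute by (W1). If they share both uprights, (W2) rewrites the pair as a combination of pairs in the opposite order. We may therefore assume that all $\mathsf R$-rungs come first.

By $(*)$, a nontrivial $\mathsf R$-rung applied to a sorted word produces a larger word. So $C(y,wa)$ is spanned by ladders with only $\mathsf L$-rungs.

In such a ladder the last upright only sheds strands to its left, and its label falls from $c$ to $a$. Thus $a\le c$. By coassociativity, we can split off the final strand $a$ first and shed the other strands from the remaining strand $b$. This is the required form. $\square$

Let $x,y$ be sorted, and put $a=|y|-|x|$. Define $D(y,x)$ to be the quotient of $\mathcal W(y,xa)$ by the span of

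1. the morphisms that factor through a word larger than $y$, and
2. the morphisms $(X\otimes1_a)\circ Y$ with $X:u\to x$ and $u\succ x$.

Set $D(y,x)=0$ if $a\notin[0,n]$. Otherwise $D(y,x)$ is $M^\circ(x)$ for the functor $M(u)=C(y,ua)$.

List the labels of $y$ in decreasing order as $y^1\ge y^2\ge\cdots$, followed by zeros, and do the same for $x$. Say that *$x$ interlaces $y$* if
$$y^1\ge x^1\ge y^2\ge x^2\ge\cdots.$$

**Lemma 3.** *The module $D(y,x)$ is cyclic, and it is zero unless $x$ interlaces $y$.*

*Proof.* We use induction on the total number of nonzero labels in $x$ and $y$. We may assume $0\le a\le n$. If $y$ is empty, then so is $x$, and $D(y,x)$ is spanned by the empty web.

Otherwise write $y=y^-c$, so that $c=y^1$. If $x^1>c$, then $xa\succ y$ and $D(y,x)=0$. If $a>c$, then $D(y,x)=0$ by Lemma 2. So assume $x^1\le c$ and $b=c-a\ge0$. Now $x$ interlaces $y$ if and only if $y^-$ interlaces $x$. It therefore suffices to show that $D(y,x)$ is a quotient of $D(x,y^-)$.

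Note that $b=|x|-|y^-|$. By Lemma 2 and (W3), the map
$$\mathcal W(x,y^-b)\to D(y,x),\qquad G\mapsto(\overline G\otimes1_a)\circ(1_{y^-}\otimes s_{b,a})$$
is surjective. We check that it kills both kinds of morphism in the definition of $D(x,y^-)$.

If $G$ factors through a word $u\succ x$, then so does $\overline G$, and the image of $G$ is of kind 2.

If $G=(X\otimes1_b)\circ Y$ with $X:u\to y^-$ and $u\succ y^-$, then the image of $G$ is
$$(\overline Y\otimes1_a)\circ(1_u\otimes s_{b,a})\circ(\overline X\otimes1_c).$$
This factors through $uc\succ y$, so it is of kind 1. $\square$

**Proposition 4.** *The module $\mathcal W(w,z)$ is generated by $|B(w,z)|$ elements.*

*Proof.* In this proof weights are taken in $\mathbb Z^n$, so a sorted word is determined by its weight. Let $N(w,y)$ be the number of dominant paths for $w$ that end at $\operatorname{wt}(y)$. We claim that
$$g(C(y,w))\le N(w,y).$$
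This is clear for empty $w$. If $x$ interlaces $y$, then
$$\operatorname{wt}(y)-\operatorname{wt}(x)=\omega_{y^1}-\omega_{x^1}+\omega_{y^2}-\omega_{x^2}+\cdots$$
is the indicator vector of a subset of size $|y|-|x|$. Apply Lemma 1 to $M(u)=C(y,ua)$. By Lemma 3 and induction on the length of $w$,
$$g(C(y,wa))\le\sum_{\substack{x\text{ interlaces }y\\|x|=|y|-a}}N(w,x)\le N(wa,y).$$
This proves the claim.

Now apply Lemma 1 to $M=\mathcal W(w,-)$. The flip identifies $M^\circ(x)$ with $C(x,w)$. Hence
$$g(\mathcal W(w,z))\le\sum_xN(z,x)\,N(w,x)\le|B(w,z)|.\qquad\square$$

## 4. Coefficients on dominant paths

Let $\Bbbk$ be a $\mathbb Z[q^{\pm1}]$-algebra, and define
$$\pi:\operatorname{Hom}_{U_\Bbbk}(V_w,V_z)\to\Bbbk^{B(w,z)},\qquad \pi(\phi)=\big(\langle\phi v_e,v_f\rangle\big)_{(e,f)\in B(w,z)}.$$

**Lemma 5.** *A tier $T$ of type $\mu$ satisfies $T(v_+\otimes v_\mu)=\pm q^*v_+$. The map $\pi\Gamma$ sends the double ladders to a basis of $\Bbbk^{B(w,z)}$.*

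*Proof.* A matrix coefficient of an upward web is a sum of terms $\pm q^*$. There is one term for each colouring of the edges by subsets that extends the boundary colours and in which, at each vertex, the large set is the disjoint union of the two small ones.

Colour the boundary of $Z_\mu$ by the sets $[1,x_i]$, $\mu$ and $[1,y_i]$. Reading from left to right forces the colours $A_1,B_1,A_2,B_2,\dots$, and by (2) these do form a colouring. Similarly, a neutral rung between labels $a<b$, with initial intervals on its boundary, has exactly one colouring: its crossbar is $[a+1,b]$. Since top weight spaces are spanned by $v_+$, the first assertion follows. By induction, $\ell_ev_e=\pm q^*v_+$.

For each $j$, the ladder $\ell_e$ begins by mapping the first $j$ strands to a word of weight $e_j$. The module attached to that word has only weights $\le e_j$. Hence $\ell_ev_{e'}=0$ unless $e'\le e$. By (1),
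$$\langle\overline{\ell_f}\,\ell_e\,v_{e'},v_{f'}\rangle=q^*\langle\ell_ev_{e'},\ell_fv_{f'}\rangle.$$
This vanishes unless $e'\le e$ and $f'\le f$, and it is a unit if $(e',f')=(e,f)$. So these coefficients form a triangular matrix with units on the diagonal. $\square$

Put $V_w^-=\sum_{i}\sum_{r\ge1}F_i^{(r)}V_w$.

**Lemma 6.** *The quotient $V_w/V_w^-$ is spanned by the $v_e$ with $e$ dominant.*

*Proof.* Let $e$ be a path that is not dominant. By descending induction in the finite poset of paths, it suffices to write $v_e$, modulo $V_w^-$, as a combination of vectors $v_{e'}$ with $e'>e$.

Let $e_j$ be the first partial sum that is not dominant. Each step changes the pairing with a simple root by at most $1$, so $\langle e_j,\alpha_i\rangle=-1$ for some $i$. Write $E=E_i$, $F=F_i$ and $v_e=\xi\otimes\eta$, where $\xi$ consists of the first $j$ factors.

On a vector of $\mathfrak{sl}_2$-weight $h$, the commutation formula for divided powers [L, §3.1] reads
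$$F^{(r)}E^{(r)}=\sum_t{-h\brack t}E^{(r-t)}F^{(r-t)}.$$
For $h=-1$ and $r\ge1$ it gives
$$F^{(r)}E^{(r)}\xi=E^{(r)}F^{(r)}\xi+E^{(r-1)}F^{(r-1)}\xi.$$
All terms vanish for large $r$, so the alternating sum telescopes:
$$\xi=\sum_{r\ge1}(-1)^{r-1}F^{(r)}E^{(r)}\xi.\tag{5}$$

For weight vectors $\xi',\eta'$ we have
$$F^{(r)}(\xi'\otimes\eta')=\sum_{t=0}^rq^*\,F^{(r-t)}\xi'\otimes F^{(t)}\eta'.$$
By induction on $r$, it follows that $F^{(r)}\xi'\otimes\eta'$ is congruent modulo $V_w^-$ to a multiple of $\xi'\otimes F^{(r)}\eta'$. So by (5), $v_e$ is congruent to a combination of the vectors $E^{(r)}\xi\otimes F^{(r)}\eta$ with $r\ge1$.

A path $e'$ occurring in such a vector arises from $e$ by adding $\alpha_i$ to $r$ of the first $j$ steps and subtracting $\alpha_i$ from $r$ of the later steps. Hence $e'>e$. $\square$

**Proposition 7.** *The map $\pi$ is injective.*

*Proof.* Let $\phi:V_w\to V_z$ be a nonzero intertwiner, and let $\lambda$ be a maximal weight on which it is nonzero. Then $(\xi,\eta)\mapsto\langle\phi\xi,\eta\rangle$ is a nonzero pairing between the $\lambda$-weight spaces of $V_w$ and $V_z$.

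Let $r\ge1$. If $\xi=F_i^{(r)}\xi'$ with $\xi'$ of weight $\lambda+r\alpha_i$, then $\phi\xi=F_i^{(r)}\phi\xi'=0$ by maximality. If $\eta=F_i^{(r)}\eta'$, then (1) gives $\langle\phi\xi,\eta\rangle=q^*\langle\phi E_i^{(r)}\xi,\eta'\rangle=0$, again by maximality.

So the pairing descends to the $\lambda$-weight spaces of $V_w/V_w^-$ and $V_z/V_z^-$. By Lemma 6, it is nonzero on some pair of dominant paths ending at $\lambda$. $\square$

## 5. Proof of Theorems A and B

First let $\Bbbk$ be a $\mathbb Z[q^{\pm1}]$-algebra. Put $N=|B(w,z)|$ and consider
$$\operatorname{Hom}_{\mathrm{Web}_\Bbbk}(w,z)\xrightarrow{\ \Gamma\ }\operatorname{Hom}_{U_\Bbbk}(V_w,V_z)\xrightarrow{\ \pi\ }\Bbbk^N.$$

Let $X:w\to z$ be any morphism. By (W4) and Proposition 4, $X$ and all the double ladders lie in a submodule $H$ generated by $N$ elements. By Lemma 5, $\pi\Gamma$ maps $H$ onto $\Bbbk^N$. The composite $\Bbbk^N\twoheadrightarrow H\twoheadrightarrow\Bbbk^N$ is a surjective endomorphism of $\Bbbk^N$, so it is bijective. Thus $\pi\Gamma|_H$ is an isomorphism, and the double ladders are a basis of $H$.

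Since $X$ was arbitrary, the double ladders are a basis of the whole morphism space, and $\pi\Gamma$ is bijective. Since $\pi$ is injective, $\Gamma$ is bijective. This proves Theorem B.

The web category is defined by generators and relations, so its morphism spaces commute with base change. The ring $\mathbb Z[q^{\pm1}]$ is free over $\mathbb Z[\delta]$, with basis $1,q$. The basis statement therefore descends from $\mathbb Z[q^{\pm1}]$ to $\mathbb Z[\delta]$, and then holds over every $\mathbb Z[\delta]$-algebra.

It remains to prove cellularity. The double ladders $w\to x_\lambda$ are the $\ell_e$ with $e$ ending at $\lambda$, together with some of middle weight $<\lambda$. The flipped statement holds for $x_\lambda\to z$. So a morphism that factors through $x_\lambda$ is a combination of double ladders of middle weight $\lambda$ and of morphisms through words $x_\nu$ with $\nu<\lambda$. By induction on $\lambda$, it is a combination of double ladders of middle weight $\le\lambda$.

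The identity of any word of weight $\le\lambda$ is a combination of double ladders, and each of these factors through some $x_\nu$ with $\nu\le\lambda$. This gives the stated description of $I_{\le\lambda}$, and hence that of $\operatorname{Hom}(w,x_\lambda)/I_{<\lambda}$.

In particular, for any morphism $X$ into $w$,
$$\overline{\ell_f}\,\ell_e\,X\equiv\sum_{e'}r_{e'}\,\overline{\ell_f}\,\ell_{e'}\pmod{I_{<\lambda}},$$
where $\lambda$ is the middle weight and the $r_{e'}$ do not depend on $f$. The flip exchanges $e$ and $f$. These are the cellular axioms, and Theorem A is proved. $\square$

## 6. Proof of Theorem C

We work over $\mathbb Q(q)$ with $U_q(\mathfrak{gl}_n)$, so weights lie in $\mathbb Z^n$. Put $2\rho=(n-1,n-3,\dots,1-n)$, and let $K_{2\rho}$ act on weight $\gamma$ by $q^{\langle2\rho,\gamma\rangle}$. We use these standard facts about finite-dimensional weight modules [J, Chapter 5].

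- They are completely reducible, and the simple modules $V(\lambda)$ have the classical characters. In particular, $V(\lambda)\otimes V_a$ is the multiplicity-free sum of the $V(\lambda+\mu)$, over subsets $\mu$ of size $a$ with $\lambda+\mu$ dominant.
- The quantum dimension of $V(\lambda)$ is
$$d(\lambda)=\operatorname{tr}_{V(\lambda)}K_{2\rho}=\prod_{i<j}\frac{[\lambda_i-\lambda_j+j-i]}{[j-i]}.$$
- If $\phi$ is a module endomorphism of $M\otimes M'$, then the partial trace $\operatorname{tr}_{M'}\big((1\otimes K_{2\rho})\phi\big)$ is a module endomorphism of $M$.

Let $\mu$ be a subset of size $a$, with $0\le a\le n$, and let $\lambda$ and $\nu=\lambda+\mu$ be dominant. Let $\Pi$ be the projection of $V(\lambda)\otimes V_a$ onto its summand $V(\nu)$. Let $v_\lambda$ be a highest weight vector of $V(\lambda)$, and let $c(S)$ be the coefficient of $v_\lambda\otimes v_S$ in $\Pi(v_\lambda\otimes v_S)$.

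The partial trace of $\Pi$ is a scalar on $V(\lambda)$. We can compute this scalar by applying it to $v_\lambda$, or by taking its quantum trace. The result is
$$\sum_Sq^{\langle2\rho,S\rangle}c(S)=\frac{d(\nu)}{d(\lambda)}.\tag{6}$$

**Proposition 8.** *We have*
$$c(\mu)=q^*\prod_{\substack{i<j\\ i\notin\mu,\ j\in\mu}}\frac{[\lambda_i-\lambda_j+j-i-1]}{[\lambda_i-\lambda_j+j-i]}.$$

*Proof.* We use induction on $n$. For $n=1$ we have $c(\mu)=1$.

Primes denote the corresponding objects for $U'=U_q(\mathfrak{gl}_{n-1})$. Thus $\lambda',\mu',\nu',S'$ are obtained by deleting the last coordinate. Call the last coordinate of a weight its *degree*. The algebra $U'$ preserves degrees.

The least degree in $V(\lambda)$ is $\lambda_n$. The part of that degree is generated from $v_\lambda$ by $F_1,\dots,F_{n-2}$, so it is the simple $U'$-module $V(\lambda')$. The same holds for $\nu$. Also $V_a=V'_a\oplus V'_{a-1}$, in degrees $0$ and $1$, where $v_S$ corresponds to $v_{S'}$.

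*Case 1: $n\notin\mu$.* Here $\nu_n=\lambda_n$. The part of $V(\lambda)\otimes V_a$ of this degree is $V(\lambda')\otimes V'_a$. On it, $\Pi$ is a $U'$-linear idempotent with image $V(\nu')$, so it equals $\Pi'$. Thus $c(\mu)=c'(\mu')$. The product is also unchanged, since it has no factor with $j=n$.

*Case 2: $n\in\mu$.* Here $\nu_n=\lambda_n+1$, so $V(\nu)$ is zero in degree $\lambda_n$. Hence
$$c(S)=0\qquad\text{if }n\notin S.$$
The $U'$-summand $V(\lambda')\otimes V'_{a-1}$ of $V(\lambda)\otimes V_a$ has degree $\nu_n$. Restrict $\Pi$ to this summand and project back onto it. The resulting $U'$-endomorphism factors through the degree $\nu_n$ part of $V(\nu)$, which is $V(\nu')$. By multiplicity one, it equals $t\,\Pi'$ for some scalar $t$. Hence
$$c(S)=t\,c'(S')\qquad\text{if }n\in S.$$
For these $S$ we have $\langle2\rho,S\rangle=\langle2\rho',S'\rangle+a-n$. Comparing (6) in ranks $n$ and $n-1$ gives
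$$\frac{d(\nu)}{d(\lambda)}=q^{a-n}\,t\,\frac{d'(\nu')}{d'(\lambda')},\qquad\text{so}\qquad t=q^{n-a}\prod_{i<n}\frac{[\nu_i-\nu_n+n-i]}{[\lambda_i-\lambda_n+n-i]}.$$
The factors with $i\in\mu$ equal $1$. Those with $i\notin\mu$ are exactly the factors with $j=n$ in the proposition. Since $c(\mu)=t\,c'(\mu')$, the induction is complete. $\square$

*Proof of Theorem C.* Take $v_\lambda=v_+\in V_u$. By Lemma 5,
$$p_\mu(v_+\otimes v_\mu)=\varepsilon v_+,\qquad\varepsilon=\pm q^*.$$
So $p_\mu$ maps the summand $V(\nu)$ of $V(\lambda)\otimes V_a$ isomorphically onto the image of $P_{u'}$, and it kills the other summands. The map $\iota_\mu$ takes values in that same summand. Therefore $p_\mu\iota_\mu=\kappa_{\lambda,\mu}P_{u'}$ implies
$$\iota_\mu p_\mu=\kappa_{\lambda,\mu}\,\Pi.\tag{7}$$

By (1), the coefficient of $v_+\otimes v_\mu$ in $\overline Tv_+$ is $q^*\varepsilon$. Applying $P_u\otimes1_a$ does not change this coefficient, because $P_u$ preserves weights and fixes $v_+$. Taking the diagonal coefficient of (7) at $v_+\otimes v_\mu$ gives
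$$\kappa_{\lambda,\mu}\,c(\mu)=q^*\varepsilon^2=q^*.$$
By Proposition 8, $\kappa_{\lambda,\mu}$ equals the product in (3) times $q^m$, for some integer $m$.

We show that $m=0$. Theorem A, with the choice $x_\lambda=u$, gives $\operatorname{End}(u)=\mathbb Q(q)1_u\oplus I_{<\lambda}$. Elements of $I_{<\lambda}$ factor through modules with no summand $V(\lambda)$. So $P_u$ lies in $1+I_{<\lambda}$ and is killed by $I_{<\lambda}$ on both sides. These properties characterise $P_u$, since another such element $P$ satisfies $P=PP_u=P_u$.

The web relations have coefficients in $\mathbb Z[\delta]$. Hence $q\mapsto q^{-1}$ extends to a semilinear automorphism of $\mathrm{Web}_{\mathbb Q(q)}$ that fixes every web. By the characterisation above it fixes the clasps, and so it fixes $\kappa_{\lambda,\mu}$. It also fixes the product in (3). Therefore $m=0$.

Finally, $P_u\otimes1_a$ is the sum over $\mu$ of the projections $\Pi$, and the projection for $\mu=\omega_a$ is $P_{ua}$. Substituting (7) gives the triple clasp expansion. $\square$

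By Theorem A, morphism spaces are free over $\mathbb Z[\delta]$. The recursion (3) therefore constructs the clasps over every $\mathbb Z[\delta]$-algebra in which the quantum integers it encounters are invertible.
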